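\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\F{{\mathbf F}}\def\Z{{\mathbf Z}}
\def\CC{{\mathcal C}}\def\CD{{\mathcal D}}\def\CH{{\mathcal H}}
\def\CP{{\mathcal P}}\def\CR{{\mathcal R}}\def\CX{{\mathcal X}}
\def\CY{{\mathcal Y}}\def\CZ{{\mathcal Z}}
\def\GA{{\mathfrak A}}\def\GS{{\mathfrak S}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rad}{rad}\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\PSU}{PSU}
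\DeclareMathOperator{\PSp}{PSp}
\def\sHom{\underline{\Hom}}
\def\mMod{\text{-mod}}\def\mstab{\text{-stab}}

\title{Corner algebras and Brou\'e's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of a theorem of Craven and Rouquier
\cite[\S4.4]{CR}. The theorem says that Brou\'e's abelian defect conjecture
holds, in splendid form and over $\Z_\ell$, for principal $2$-blocks and for
principal $3$-blocks of defect at most $2$. For small defect groups, the
equivalence is moreover perverse or a composition of perverse equivalences.
We prove all of these assertions (Theorem \ref{th:main}).

As in \cite{Ok1,CR}, we lift a stable equivalence by matching Green
correspondents with simple modules. In \cite{CR}, a perversity function is
found by search and the associated complexes are then computed. We go in the
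opposite direction: we take syzygies of the Green correspondents, and each time
one becomes simple we delete it by passing to a corner algebra $eBe$. As soon as
the corner is a Brauer tree algebra, the rest of the lift exists for general
reasons. The calculations that remain are done by hand, and they use only some
of the Green correspondents: four out of seven for $HS$, of which three have
dimension $1$.

There are two other simplifications. The extension theory of
\cite[\S4.2]{CR}, the descent to the prime field and splendidness are
replaced by one proposition, proved by lifting an idempotent. The case of
$\SL_2(2^n)$, for which \cite{CR} relies on Okuyama's preprint \cite{Ok2}, is
proved directly from the weights of the simple modules.

\smallskip
Several ideas are borrowed. Passing to corners in order to lift a stable
equivalence is the method of Hu and Xi \cite{HX}; see also the mutation and
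reduction of simple-minded systems in \cite{Du,CP}. The link between nested
tilts and perverse equivalences, and the case of Brauer trees, are due to
Chuang and Rouquier \cite{ChR}. The reduction to simple groups follows Marcus
\cite{Ma}. Over an algebraically closed field, Zhou \cite{Zh} showed that
invariance of a complex is enough for such a reduction. The local twist of
\S\ref{se:twist} comes from \cite{CR}, and so does the comparison of $J_1$ with
$\SL_2(8).3$, which builds on \cite{GO}. The intermediate algebras for
$\SL_2(2^n)$ are Okuyama's. Starting from his results, Wong \cite{Wo} analysed
them with Rickard's criterion, and Huang, Li and Zhang \cite{HLZ} studied their
descent.

We quote the general theorems recalled in Section \ref{se:notation}, the
classical theory of Brauer trees, the classification of the relevant groups, and
some known Cartan invariants and Loewy series of Green correspondents. Data of
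this kind are also the starting point of \cite{CR}, and for sporadic groups some
were obtained by computer. No lemma or derived equivalence from \cite{CR} is
assumed. We do not recover the particular perversity functions that \cite{CR}
attaches to Deligne--Lusztig varieties; they are not part of the theorem.

\smallskip
Section \ref{se:constr} treats corners and tilts. Section \ref{se:auto} states
the theorem and reduces it to simple groups. These are dealt with in Section
\ref{se:three} for $\ell=3$ and in Section \ref{se:two} for $\ell=2$.

\section{Notation and basic results}\label{se:notation}

\subsection{Algebras}
Let $\F=\F_\ell$ and let $k$ be its algebraic closure. The letters $A$ and $B$
denote indecomposable non-simple symmetric $k$-algebras. We write $\CP(X)$ for a
projective cover, and $a/bc/d$ for a module with radical layers $a$,
$b\oplus c$, $d$. The stable category $A\mstab$ is the quotient of $D^b(A)$ by
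the perfect complexes, and $\sHom$ denotes its morphisms. We represent its
objects by modules without projective summands. For such a module, maps to or
from a simple module are the same as stable maps.

A \emph{collection} is a finite set of objects $X_i$ generating $D^b(A)$ as a
triangulated category, with $\dim\Hom(X_i,X_j)=\delta_{ij}$ and
$\Hom(X_i,X_j[n])=0$ for $n<0$. For example, given modules $Y_i$ and $X_j$, the
objects $Y_i$ and $X_j[1]$ form a collection if they generate and
\begin{equation}\label{eq:two}
\begin{gathered}
\dim\Hom(Y_i,Y_{i'})=\delta_{ii'},\qquad \dim\Hom(X_j,X_{j'})=\delta_{jj'},\\
\Hom(Y_i,X_j)=\Ext^1(Y_i,X_j)=0.
\end{gathered}
\end{equation}

\begin{thm}[{Rickard \cite[Theorem 5.1]{Ri3}}]\label{th:Ri}
Every collection is the image of the simple modules under a standard equivalence
$D^b(A')\to D^b(A)$, with $A'$ symmetric.
\end{thm}

We call the image of $A'\mMod$ the \emph{heart} of the collection.

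\begin{thm}[{Linckelmann \cite[Theorem 2.1]{Li}}]\label{th:Li}
If a stable equivalence of Morita type $A\mstab\to B\mstab$ sends simple modules
to simple modules, then its bimodule is stably isomorphic to an invertible one.
\end{thm}

\subsection{Perverse equivalences}\label{se:perv}
Following \cite{ChR}, a pair $(\CH,\CH')$ of hearts of bounded $t$-structures on
$\CD$ is \emph{perverse} if there are integers $q(j)$ and thick subcategories
$0=\CD_{-1}\subset\dots\subset\CD_r=\CD$, stable under both truncations, such
that the $\CH'$-cohomology of every object of $\CH\cap\CD_j$ lies in $\CD_{j-1}$
outside degree $-q(j)$. The pair is \emph{increasing} if we can take $q(j)=j$.
These terms apply to an equivalence $F:D^b(A)\to D^b(B)$ through the pair
$(F(A\mMod),B\mMod)$, and to two collections through their hearts. Over
$\Z_\ell$, they refer to the reduction modulo $\ell$.

For two collections, it suffices to check that each $\CD_j$ is generated by a
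subset of either one, and that the members of the first in
$\CD_j\setminus\CD_{j-1}$ are, modulo $\CD_{j-1}$, members of the second shifted
by $[q(j)]$.

\subsection{Groups}\label{se:groups}
Let $G$ be a finite group with an abelian Sylow $\ell$-subgroup $P$. Put
$N=N_G(P)$ and let $B_0(G)=\Z_\ell G\,b_0(G)$ be the principal block. A bounded
complex of bimodules for the principal blocks of $N$ and $G$ is \emph{splendid}
if its terms are $\ell$-permutation modules that are projective relative to the
diagonal $\Delta P$. Such a complex $M$ is a \emph{Rickard complex} if
$M\otimes_GM^*$ and $M^*\otimes_NM$ are homotopy equivalent to the regular
bimodules. It \emph{induces a stable equivalence} if this holds up to direct
summands that are bounded complexes of projective bimodules.

\begin{thm}[{Bouc, Rouquier \cite[Theorem 5.6]{Ro}}]\label{th:glue}
A splendid complex $M$ induces a stable equivalence if, for all $1\ne Q\le P$,
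the Brauer quotient $\Br_{\Delta Q}(M)$ is a Rickard complex for the principal
blocks of $C_N(Q)$ and $C_G(Q)$.
\end{thm}

Let $M_G$ be the unique indecomposable summand of $b_0(N)\F G\,b_0(G)$ with
vertex $\Delta P$. For the simple groups of Sections \ref{se:three} and
\ref{se:two} other than $J_1$, it is known that $M_G$ induces a stable
equivalence, which sends simple modules to their Green correspondents. For
$P\simeq Z_3^2$ this is \cite[Lemma 3.8]{KK2}. In the other cases
$\Br_{\Delta Q}(M_G)=M_{C_G(Q)}$ by \cite{KL}, and this bimodule is invertible,
because $C_G(Q)$ is either $\ell$-nilpotent or $Q\times\PSL_2(q)$ with
$q\equiv3\pmod 8$ \cite{Er}.

\section{Corners and tilts}\label{se:constr}

\subsection{Corners}
A \emph{system} in $B\mstab$ is the image $\CX$ of the set of simple $A$-modules
under a stable equivalence of Morita type, for some $A$. We use that equivalence
to view objects of $B\mstab$ as $A$-modules. Members of $\CX$ have endomorphism
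ring $k$, there are no non-zero maps between distinct members, and every
non-zero object receives a non-zero map from some member. By Theorem
\ref{th:Ri}, each collection in $D^b(A)$ gives a system.

Let $\CR\subset\CX$. Choose an idempotent $e\in A$ such that, for $S$ simple,
$eS=0$ if $S\in\CR$ and $\dim eS=1$ otherwise. The symmetric algebra
$\Lambda=eAe$ is the \emph{corner} of $\CX$ at $\CR$. Put
\[\CZ(\CR)=\{X\in B\mstab\mid \sHom(X,\CR)=\sHom(\CR,X)=0\}.\]

\begin{lemma}\label{le:corner}
\textup{(a)} The functor $X\mapsto eX$ is an equivalence
$\CZ(\CR)\to\Lambda\mstab$. It preserves distinguished triangles whose vertices
lie in $\CZ(\CR)$.

\textup{(b)} Let $\Omega_\CR$ be the operation on $\CZ(\CR)$ that corresponds to
$\Omega$ on $\Lambda\mstab$. For $X,Y\in\CZ(\CR)$, we have $Y\simeq\Omega_\CR X$
if and only if there is a distinguished triangle $Y\to\Omega X\to W\to$ with $W$
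an iterated extension of members of $\CR$.
\end{lemma}

Thus $\Omega_\CR$ depends on $\CR$ and not on $\CX$, and it commutes with
triangulated self-equivalences that preserve $\CR$.

\begin{proof}
(a) Consider the category of $A$-modules with no member of $\CR$ in their head
or socle. Multiplication by $e$ is an equivalence from it to $\Lambda\mMod$; the
inverse sends $Y$ to the image of $Ae\otimes_\Lambda Y\to\Hom_\Lambda(eA,Y)$.
This category is closed under extensions and, as $A$ is symmetric, under
projective covers. The functor is exact and preserves these covers. This gives
(a).

(b) The submodule $Ae\,\Omega X$ of $\Omega X$ represents $\Omega_\CR X$, and
the quotient is killed by $e$. Conversely, a triangle as stated comes from an
exact sequence $0\to Y\to\Omega X\oplus\Pi\to W\to0$, with $\Pi$ projective and
$eW=0$. A summand $\CP(S)$ of $\Pi$ with $S\in\CR$ meets $Y$ trivially, so it
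embeds in $W$ and is killed by $e$. Hence $e\Pi$ is projective, and $eY$ is
stably isomorphic to $e\,\Omega X=\Omega(eX)$.
\end{proof}

\subsection{Tilts}
Let $\CC$ be a collection, which we identify with the simple $A$-modules, and
let $\CR\subset\CC$. For $S\notin\CR$, put $S_\CR=\CP(S)/Ae\rad\CP(S)$. The head
$S$ is its only composition factor outside $\CR$, and
$\Ext^1(S_\CR,\CR)=0$. By \eqref{eq:two}, the set
\[\CR\cup\{S_\CR[-1]\mid S\notin\CR\}\]
is a collection, the \emph{tilt} of $\CC$ at $\CR$. On systems, the tilt keeps
$\CR$ and applies $\Omega_\CR$ to the other members. The dual construction, the
\emph{inverse tilt}, applies $\Omega_\CR^{-1}$. Both give perverse pairs.

\begin{lemma}\label{le:nested}
If $\CC'$ is obtained from $\CC$ by successive tilts at
$\CR_0\subseteq\dots\subseteq\CR_{n-1}$, then $(\CC,\CC')$ is increasing
perverse.
\end{lemma}

\begin{proof}
Put $\CR_n=\CC'$, and let $\CR_j$ generate $\CD_j$. Modulo $\CD_i$, the tilt at
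$\CR_i$ shifts the other members by $[-1]$. So the members of $\CC$ that give
rise to $\CR_j$ also generate $\CD_j$, and the one giving rise to
$Y\in\CR_j\setminus\CR_{j-1}$ is isomorphic to $Y[j]$ modulo $\CD_{j-1}$.
\end{proof}

\subsection{Small corners}
The next lemma tells us when we may stop calculating.

\begin{lemma}\label{le:small}
Let $\CX$ and $\CY$ be systems containing $\CR$, and let $\Lambda$ be the corner
of $\CY$ at $\CR$.

\textup{(a)} If $\Lambda$ is $k[t]/(t^n)$ or has Cartan matrix
$\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, then $\CX=\CY$, or
each is the tilt of the other at $\CR$.

\textup{(b)} If $\Lambda$ is local of dimension $4$, then $\CX$ and $\CY$ are
connected by tilts or inverse tilts at $\CR$.

\textup{(c)} If $\Lambda$ is a Brauer tree algebra, then $\CY$ is obtained from
$\CX$ by tilts at sets $\CR\subseteq\CR_0\subseteq\CR_1\subseteq\cdots$
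contained in $\CY$.
\end{lemma}

\begin{proof}
View $\CX\setminus\CR$ inside $\Lambda\mstab$.

(a) Over $k[t]/(t^n)$, only $k$ and $\Omega k$ have stable endomorphism ring
$k$, and each of them maps non-trivially to every non-zero object. In the second
case the projectives are $a/b/a$ and $b/a/b$, and the maximal orthogonal sets
are $\{a,b\}$ and $\{a/b,b/a\}$. In both cases $\Omega$ exchanges the two
possibilities.

(b) By (a), we may assume that the radical layers of $\Lambda$ have dimensions
$1,2,1$. By Kronecker's classification, a non-projective indecomposable module
$X$ is either some $\Omega^jk$, or has head and socle of the same dimension $n$.
In the second case, $\dim\Hom(X,Y)=n$ for all but finitely many of the
indecomposable modules $Y$ of dimension $2$. These are permuted by $\Omega$, so
for almost all $Y$,
\[\dim\sHom(X,Y)=\dim\Hom(X,Y)-\dim\Hom(X,\Lambda)+\dim\Hom(X,\Omega Y)=0.\]
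Hence $\CX\setminus\CR$ contains some $\Omega^jk$. This maps non-trivially to
every non-zero object, so it is the only member.

(c) The corner of $\CX$ is symmetric, has no simple factor and is stably
equivalent to $\Lambda$. It is therefore a Brauer tree algebra \cite{GR}. In a
Brauer tree, an edge ending at a non-exceptional leaf gives a simple module on
the boundary of the stable Auslander--Reiten quiver, and that boundary is a
single finite $\Omega$-orbit, Green's walk \cite{Gr,GR}. Choose such an edge in
each tree. After some tilts of $\CX$ at $\CR$, the two chosen members coincide.
Add this member to $\CR$. The new corner of $\CY$ is given by the tree with that
edge removed, and we conclude by induction.
\end{proof}

\section{Automorphisms}\label{se:auto}

\subsection{Chains}
Let $G$ be a non-abelian simple group with an abelian Sylow $\ell$-subgroup
$P\ne1$, and let $\Gamma$ be an $\ell'$-group acting on $G$ and stabilizing $P$.
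Put $A=kB_0(G)$, $B=kB_0(N)$ and $\Sigma=\Gamma\times\Gal(k/\F)$. An
\emph{equivariant} complex is a complex of modules over
$\F[(N\times G^{\mathrm{opp}})\rtimes\Gamma]$.

\begin{defi}
A \emph{chain} for $(G,\Gamma)$ consists of
\begin{itemize}
\item an equivariant splendid complex $M$ that induces a stable equivalence,
with $M\otimes_G\F\simeq\F$ over $N\rtimes\Gamma$;
\item $\Sigma$-stable collections $\CC_0,\dots,\CC_n$ in $D^b(A)$, all
containing $k$, where $\CC_0$ is the set of simple $A$-modules and $M$ sends
$\CC_n$ to the set of simple modules in $B\mstab$.
\end{itemize}
It is \emph{perverse} if every pair $(\CC_i,\CC_{i+1})$ is perverse, and
\emph{increasing} if $(\CC_0,\CC_n)$ is increasing perverse.
\end{defi}

Unless we say otherwise, $M=M_G$. This is equivariant: decompose
$b_0(N)\F G\,b_0(G)$ equivariantly, and note that an indecomposable summand with
vertex $\Delta P$ restricts to a sum of bimodules with vertex $\Delta P$, hence
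to $M_G$. Also, $M_G\otimes_G\F$ is a non-zero summand of $\F$.

A subset of a $\Sigma$-stable collection is $\Sigma$-stable as soon as its image
in $B\mstab$ is, and then so are the tilt and the inverse tilt at it. We can
therefore build chains by working with systems.

\subsection{Extension and descent}

\begin{prop}\label{pr:lift}
Given a chain, there is an equivariant splendid Rickard complex $C$ over $\F$
that sends $\CC_n$ to the simple modules in $D^b(B)$, and such that
$C\otimes_G\F\simeq\F$ in $D^b(\F[N\rtimes\Gamma])$.
\end{prop}

\begin{proof}
Theorems \ref{th:Ri} and \ref{th:Li} give a two-sided tilting complex $X$ for
$(B,A)$ that is stably isomorphic to $kM$ and sends $\CC_n$ to the simple
modules. For $\gamma\in\Sigma$, the twist ${}^\gamma X$ has the same properties.
So ${}^\gamma X\otimes_AX^{-1}$ is an invertible bimodule, stably isomorphic to
$B$ and hence isomorphic to $B$. Thus ${}^\gamma X\simeq X$.

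Realize $X$ and these isomorphisms over a finite field $k'$. On equivariant
complexes, let $\rho$ be the functor that forgets $\Gamma$ and extends scalars
to $k'$, and let $\lambda$ be its left adjoint. Then $\rho\lambda X$ is a sum of
copies of $X$. The endomorphism ring of $X$ in the derived category is the
centre of $k'B_0(N)$. It is local and maps onto the stable endomorphism ring of
$X$, as we see by tensoring with $X^{-1}$. By adjunction,
\[\End(\lambda X)\to\underline{\End}(\lambda X)\]
is also surjective. As $\ell\nmid|\Gamma|$, the complex $M$ is a summand of
$\lambda\rho M$, which is stably $\lambda X$. Lifting the idempotent gives a
summand $Y$ of $\lambda X$ that is stably isomorphic to $M$. Now $\rho Y$ is a
sum of copies of $X$ and is stably isomorphic to $X$. Hence $\rho Y\simeq X$.

There are morphisms $M\to W\leftarrow Y$ in the equivariant derived category
with perfect cones. Morphisms from or to a bounded complex of projective modules
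are given by chain maps, since projective modules are injective. So $Y$ is
represented by a complex $C$ obtained from $M$ by two mapping cones with bounded
complexes of projectives. In particular $C$ is splendid. The complex
$k(C\otimes_GC^*)$ is obtained from $k(M\otimes_GM^*)$ by cones of the same
kind, so up to homotopy its terms outside degree $0$ are projective. Its
cohomology is $B$, in degree $0$, so it is homotopy equivalent to $B$. The same
argument applies on the other side, and being a Rickard complex can be tested
over $k$.

Finally, $k\in\CC_n$ shows that $C\otimes_G\F$ is quasi-isomorphic to a module
of dimension $1$. This module is stably isomorphic to $M\otimes_G\F=\F$, so it
is trivial.
\end{proof}

\subsection{Principal blocks}

\begin{thm}[Craven--Rouquier]\label{th:main}
Let $G$ be a finite group with an abelian Sylow $\ell$-subgroup $P$. Suppose
that $\ell=2$, or that $\ell=3$ and $|P|\le9$.
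\begin{itemize}
\item[(a)] The $\Z_\ell$-algebras $B_0(G)$ and $B_0(N_G(P))$ are splendidly
Rickard equivalent.
\item[(b)] When $|P|\le9$, some such equivalence is a composition of perverse
equivalences.
\item[(c)] When $|P|\le\ell^2$, and neither $\GA_6$ nor $M_{22}$ is a
composition factor of $G$, some such equivalence is increasing perverse.
\end{itemize}
\end{thm}

We deduce this from the following statement, proved in the last two sections.

\begin{prop}\label{pr:chains}
Let $G$ be a non-abelian simple group as in the theorem, with $P\ne1$. For every
$\Gamma$, there is a chain for $(G,\Gamma)$. It can be taken perverse in case
\textup{(b)}, increasing in case \textup{(c)}, and with $n=0$ if $|P|=3$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:main}]
Factoring out a normal $\ell'$-subgroup changes neither principal block, so
assume that $O_{\ell'}(G)=1$. By the classification \cite[\S5]{FH},
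\[K=O^{\ell'}(G)=P_0\times G_1\times\dots\times G_r,\]
with $P_0$ an abelian $\ell$-group and the $G_i$ non-abelian simple of order
divisible by $\ell$. Write $N=P\rtimes E$. Then $G=KE$ is a quotient of
$K\rtimes E$ by an $\ell'$-subgroup, and we replace $G$ by $K\rtimes E$.

Choose one $G_i$ in each $E$-orbit, and apply Propositions \ref{pr:chains} and
\ref{pr:lift} with $\Gamma$ its stabilizer in $E$. Transport the resulting
complex $C_i$ along the orbit. With the Koszul sign rule,
$C=\F P_0\otimes C_1\otimes\dots\otimes C_r$ is an $E$-equivariant splendid
Rickard complex for $N_K(P)$ and $K$, sending $\F$ to $\F$ (cf.\ \cite{Ma}).

Let $\tilde C$ be the complex for $N\times G^{\mathrm{opp}}$ induced from $C$.
The unit and counit of $C$ are equivariant, and their cones are equivariantly
contractible, by averaging over $E$. Those of $\tilde C$ are induced from them.
So $\tilde C$ is a splendid Rickard complex for $\F B_0(N_K(P))\rtimes E$ and
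$\F B_0(K)\rtimes E$. It sends $\F$ to $\F$, so it matches the principal blocks.
Splendid Rickard complexes lift from $\F$ to $\Z_\ell$
\cite[Theorem 5.2]{Ri2}, and (a) follows.

Let $|P|\le9$. If $r\ne1$, then every $G_i$ has Sylow subgroups of order $3$,
and we have obtained a Morita equivalence. Let $r=1$, and let
$\rho:D^b(\F B_0(G))\to D^b(kB_0(G_1))$ be restriction followed by extension of
scalars. Let $T_i$ be a projective generator of the heart $\CH_i$ of $\CC_i$.
Realize $T_i$ over a finite field, induce it to $G$, restrict scalars to $\F$
and take the principal block component. Call the result $\tilde T_i$.

By adjunction, $\Hom(\tilde T_i,X)=0$ if and only if $\Hom(T_i,\rho X)=0$. By
$\Sigma$-stability, $\rho\tilde T_i$ is a summand of a sum of copies of $T_i$.
Also $\tilde T_i$ generates the perfect complexes, because $T_i$ does. Hence
$\tilde T_i$ is a tilting complex with heart $\rho^{-1}(\CH_i)$, and $\rho$ is
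$t$-exact for the corresponding $t$-structures. Pulling back the filtrations of
\S\ref{se:perv}, we see that $(\rho^{-1}\CH_i,\rho^{-1}\CH_j)$ is perverse, or
increasing perverse, whenever $(\CH_i,\CH_j)$ is. The first of these hearts is
$\F B_0(G)\mMod$, and $\tilde C$ sends the last one to $\F B_0(N)\mMod$, since
restriction intertwines $\tilde C$ and $C_1$. This proves (b) and (c). The
factorization in (b) is defined over $\Z_\ell$, because tilting complexes lift
uniquely \cite{Ri1}.
\end{proof}

\section{Prime $3$}\label{se:three}

In this section $\ell=3$. Corners are those of the system of simple $B$-modules,
unless another system is named.

\subsection{Cyclic defect}
If $P$ is cyclic, then $B$ has two simple modules, and its corner at $\{k\}$ is
$k[t]/(t^n)$ with $n=(|P|+1)/2$. Lemma \ref{le:small}(a) gives an increasing
chain. If $|P|=3$, then $n=2$ and the tilt does not change the system, so no
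tilt is needed.

\subsection{Local structure for defect $3\times3$}
Let $P\simeq Z_3^2$ and $E=N/C_G(P)$, so that $B=k(P\rtimes E)$. By Maschke's
theorem, $kP=k[x,y]/(x^3,y^3)$ with $E$ acting linearly on
$V=\langle x,y\rangle$. So $B$ is graded, and the layers of an indecomposable
projective module, in degrees $0,\dots,4$, are both its radical and its socle
layers. We number the simple modules so that $1$ is trivial and the following
holds. For the last three groups this is the numbering of \cite{CR}.
\begin{itemize}
\item $E=Z_4$: $\CP(2)=2/34/112/34/2$.
\item $E=Q_8$: $\CP(2)=2/5/134/5/2$, $\CP(3)=3/5/124/5/3$,
$\CP(4)=4/5/123/5/4$, $\CP(5)=5/1234/555/1234/5$.
\item $E=D_8$: $\CP(2)=2/5/124/5/2$, $\CP(3)=3/5/134/5/3$,
$\CP(4)=4/5/234/5/4$, $\CP(5)=5/1234/555/1234/5$. Here $4=\det V$.
\item $E=SD_{16}$: $\CP(2)=2/7/45/6/2$, $\CP(3)=3/6/15/7/3$,
$\CP(4)=4/6/25/7/4$, $\CP(5)=5/67/12345/67/5$, $\CP(6)=6/125/677/345/6$,
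$\CP(7)=7/345/667/125/7$. Here $7=V$, $6=V^*$, $4=\det V$, and $3$ has kernel
$D_8$. Tensoring with $3$ acts as $(13)(24)(67)$.
\end{itemize}
The modules $1,\dots,4$ have dimension $1$ and the others have dimension $2$. A
local symmetric algebra of dimension $3$ is $k[t]/(t^3)$.

The table lists the simple groups with this Sylow subgroup (see \cite{KK2}) and
all that we need about their Green correspondents. In it, $q\equiv2,5$ and
$r\equiv4,7\pmod9$, and $X_{10}$ is a module of dimension $10$ with head $7$ and
no composition factor $3$.
\[\begin{array}{|l|c|l|}\hline
G&E&\text{Green correspondents include}\\\hline
\PSU_3(q)&Q_8&\text{all simple modules}\\
\PSL_5(q),\ \PSp_4(r)&D_8&\text{all simple modules}\\
\PSU_4(r),\ \PSU_5(r)&D_8&\text{all simple modules}\\
\GA_7&Z_4&1,\ 3,\ 4\\
\PSL_4(q)&D_8&1,\ 2,\ 4,\ 5\\
M_{23}&SD_{16}&1,\ 3,\ 4,\ 6,\ 7\\
\GA_6&Z_4&1,\ 2/34/2\\
M_{22}&Q_8&1,\ 4,\ 2/5/3,\ 3/5/2\\
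\PSL_3(r)&Q_8&1,\ 234/55/234,\ 5/12/5,\ 5/13/5,\ 5/14/5\\
\PSp_4(q)&D_8&1,\ 4,\ 2/5/2,\ 3/5/3\\
HS&SD_{16}&1,\ 3,\ 4,\ 5/67/5\\
M_{11}&SD_{16}&1,\ 4,\ 3/6/5,\ 5/7/3,\ X_{10}\\\hline
\end{array}\]
See \cite{Pu,Ku,KK1,KM,Ok1} for the groups of Lie type and \cite{Wa,Ok1} for the
others. The data can also be read from the lists in \cite[\S5]{CR}.

\begin{lemma}\label{le:arrows}
\textup{(a)} Let $E\ne Z_4$ and $\dim i=1$. A non-zero map $\CP(i)\to\CP(j)$ of
degree $1$ has image $\CP(i)/\soc$.

\textup{(b)} Let $E=Q_8$ or $D_8$, and consider the corner at $\{1\}$. The
submodule of $\CP(5)$ generated by $2,3,4$ in degree $1$ contains
$\rad^2\CP(5)$. Suppose that $X$ has head $2\oplus3\oplus4$ and second layer
$5\oplus5$, and that the relation in that layer between the three copies of $5$
generated by $2,3,4$ involves all three. Then $e\,\Omega X$ contains a copy of
$e\CP(5)/\soc$, a module of length $10$.
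\end{lemma}

\begin{proof}
(a) The socle of $\CP(i)/\soc$ is its degree $3$ part. This is simple, and it
must map onto the socle of $\CP(j)$.

(b) The multiplication map from
$V\otimes V\otimes5=\bigoplus_{i=1}^4V\otimes i$ onto the degree $2$ part of
$\CP(5)$ has kernel $\Lambda^2V\otimes5$. This kernel projects onto the simple
module $V\otimes1$, the projection being adjoint to the non-zero map
$V\otimes5\to1$. The first claim follows, and $e\rad\CP(5)$ has head
$2\oplus3\oplus4$.

So a map $\CP(2)\oplus\CP(3)\oplus\CP(4)\to\CP(5)$ with no component landing in
$\rad^2$ has, after applying $e$, the radical as image. Dually, a map $g$ in the
other direction with the same property satisfies $\ker(eg)=\soc e\CP(5)$. The
relation in $X$ lifts to such a map $g$ with image in $\Omega X$.
\end{proof}

\begin{lemma}\label{le:trees}
For $E=SD_{16}$, the corners whose simple modules are $\{2,5\}$, $\{2,4,6\}$ and
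$\{5,6\}$ are Brauer tree algebras.
\end{lemma}

\begin{proof}
The symmetrizing form pairs degree $d$ with degree $4-d$. Both $\CP(5)$ and
$\CP(6)$ have endomorphism ring $k[t]/(t^3)$, with $t$ in degree $2$.

For $\{2,5\}$, only even degrees occur, and the projectives are $2/5/2$ and
$5/25/5$. For $\{2,4,6\}$, the path $4\to6\to2$ is non-zero because $6$ is the
whole second layer of $\CP(4)$. So the cycle $4\to6\to2\to4$ and its rotations
are non-zero, while the products of $t$ with its arrows vanish for degree
reasons. This is a star with three edges, with multiplicity $2$ at the outer end
of $6$. For $\{5,6\}$, one of the paths $5\to6\to5$ and $5\to7\to5$ is non-zero,
and tensoring with $3$ exchanges them. So the first is a non-zero multiple of
$t$, and both projectives are uniserial of length $5$.
\end{proof}

When $E=SD_{16}$, every set of simple $B$-modules is $\Sigma$-stable, since they
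are defined over $\F_3$ and $P\rtimes E$ has no outer automorphism.

\subsection{Untwisted cases}
Apart from $\GA_6$ and $M_{22}$, all chains in the rest of this section are made
of tilts at nested sets, so they are increasing by Lemma \ref{le:nested}.

\subsubsection{The first six rows}
The first three rows need no tilt. For $\GA_7$ and $\PSL_4(q)$, the set of
simple Green correspondents is $\Sigma$-stable and the corner is $k[t]/(t^3)$,
so Lemma \ref{le:small}(a) applies. For $M_{23}$, use Lemmas \ref{le:trees} and
\ref{le:small}(c).

\subsubsection{The groups $\GA_6$ and $M_{22}$}
Let $\CY$ be the tilt of the simple $B$-modules at $\{1,3,4\}$ for $\GA_6$, and
at $\{1,4,5\}$ for $M_{22}$. The projectives of the corner are $2/2/2$ in the
first case, and $2/3/2$ and $3/2/3$ in the second. So $\CY$ contains the set
$\CR$ of correspondents in the table.

The simple $A$-modules outside $\CR$ are those of dimension $3$ for $\GA_6$,
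with Cartan matrix $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$,
and the one of dimension $231$ for $M_{22}$, with Cartan invariant $3$
\cite{ABC}. In particular $\CR$ is $\Sigma$-stable. By Lemma \ref{le:small}(a),
applied to this corner of $A$, at most one tilt at $\CR$ leads to $\CY$. A tilt
at the simple members of $\CY$ then leads to the simple modules. This is a
perverse chain.

\subsubsection{The groups $\PSL_3(r)$}
Tilt twice at $\{1\}$. A diagonal automorphism of $G$ permutes $2,3,4$
cyclically and fixes $X=234/55/234$. So the relation in $X$ involves all three,
and Lemma \ref{le:arrows}(b) applies. Since $e\,\Omega X$ has length $18-8=10$,
it equals $e\CP(5)/\soc$. Thus $X$ becomes $5$.

Let $Y=5/12/5$, and let $L\subset\CP(5)$ be generated by $3$ and $4$ in degree
$1$. By Lemma \ref{le:arrows}, $L$ contains two copies of $5$ in degree $2$ and
everything in degrees $3$ and $4$. So $\Omega(eY)=eL$, which has head
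$3\oplus4$. Counting composition factors, we find that $\Omega^2(eY)$ has
factors $2,3,4,5$ and socle $3\oplus4$. In the corner at $\{1,5\}$ it is
indecomposable with factors $2,3,4$ and socle $3\oplus4$. It is therefore the
quotient of the projective $2/34/2$ by its socle, and a tilt at $\{1,5\}$ turns
it into $2$. By symmetry, the other two members become $3$ and $4$.

\subsection{The local twist}\label{se:twist}
Let $E=D_8$ or $SD_{16}$, and put $\bar N=P\rtimes E$. For a reflection
$s\in E$, let $C_s=C_{\bar N}(s)\simeq\GS_3\times Z_2$ and
$\varepsilon_s=(1-s)/2$. Consider the multiplication map
\[\bigoplus_s\F\bar N\varepsilon_s\otimes_{\F C_s}\varepsilon_s\F\bar N
\longrightarrow\F\bar N,\]
where $s$ runs over the reflections up to conjugacy. This is a splendid complex
in degrees $-1$ and $0$. It is canonically independent of the representatives,
so it is equivariant. For $Q=C_P(s)$ we have $C_{\bar N}(Q)=Q\times\GS_3$, and
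the Brauer quotient at $\Delta Q$ is
\[\F Q\otimes\bigl(\CP(\mathrm{sgn})\otimes\CP(\mathrm{sgn})^*\to\F\GS_3\bigr),\]
which is a Rickard complex \cite{RZ}. At $\Delta P$ the Brauer quotient is
$\F P$. By Theorem \ref{th:glue}, we obtain a self-equivalence $\tau$ of
$B\mstab$, with
\[\tau X=\operatorname{cone}(\theta X\to X),\qquad
\theta X=\bigoplus_s\Ind_{C_s}^{\bar N}(\varepsilon_sX).\]

Let $\CR$ be the set of simple modules on which all reflections act trivially.
It is $\{1\}$ for $D_8$ and $\{1,3\}$ for $SD_{16}$. These modules are fixed by
$\tau$, and $\theta X\in\CZ(\CR)$ by Frobenius reciprocity. For $X\in\CZ(\CR)$,
Lemma \ref{le:corner} shows that $e\tau X$ is the cone of $e\theta X\to eX$. Put
$\sigma=\Omega_\CR^3\tau$.

\begin{lemma}\label{le:sigma}
\textup{(a)} For $E=D_8$, we have $\sigma(4)=5$, $\sigma(3/5/3)=2$ and
$\sigma(2/5/2)=3$.

\textup{(b)} For $E=SD_{16}$ and $U=5/67/5$, we have $\sigma(4)=7$,
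$\sigma(7)=2$, $\sigma(U)=5$ and $\sigma(5)=U$.
\end{lemma}

\begin{proof}
(a) We have $\theta(4)=(34/5/34)\oplus(24/5/24)$, and $\Omega\tau(4)$ is the
kernel $K$ of $\theta(4)\to4$. In the head of $K$, the modules $3$ and $2$
generate the middle layers of the two summands, and $4$ generates a diagonal
copy of $5$. So Lemma \ref{le:arrows}(b) applies. As $e\,\Omega K$ has length
$19-9=10$, it equals $e\CP(5)/\soc$, and $\sigma(4)=5$.

Let $X=3/5/3$. As a $kP$-module it is $k\oplus V\oplus k$, where the product
$V\times V\to k$ is a non-degenerate invariant form. If $s$ acts by $-1$ on $3$,
then $\varepsilon_sX$ has basis $1,v,v^2$, where $v\in V$ is fixed by $s$. It is
free over $C_P(s)$ and contributes a projective summand to $\theta X$. If $s$
acts trivially on $3$, then $\varepsilon_sX$ is a line in the middle layer. It
contributes a module $5/13/5$, which maps onto $\rad X$.

Thus $\Omega(e\tau X)$ is stably the kernel $K$ of
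$e(5/13/5)\oplus e\CP(3)\to eX$, and there is an exact sequence
\[0\to5\to K\to e\rad\CP(3)\to0.\]
The composition factors of $K$ are $3,3,4,5,5,5$, so it has no projective
summand. Hence $K$ is indecomposable, the sequence does not split, and $K$ has
head $5$. Since $2$ does not occur in $K$, the submodule $\Omega K$ of $e\CP(5)$
contains $e\CP(2)/\soc$, by Lemma \ref{le:arrows}(a). Both have length $5$, so
$\sigma(X)=2$. The outer automorphism of $D_8$ gives the last formula.

(b) Restriction to $P\rtimes D_8$ commutes with $\theta$, by Mackey's formula,
and with $\Omega_\CR$. It also detects semisimplicity. The module $U$ is the
only quotient of $\CP(5)$ with its layers, so it is induced from $2/5/2$ and
restricts to $(2/5/2)\oplus(3/5/3)$. By (a), $\sigma(U)=5$ and $\sigma(4)$ is
$6$ or $7$. Now $\theta(4)=245/67/245$, so $\Omega\tau(4)=25/67/245$. The
projective cover of this module has second layer $677$. Hence $7$ is in the head
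of $\Omega_\CR^2\tau(4)$, and $\sigma(4)=7$.

Duality commutes with $\theta$ and takes the counit $\theta\to\mathrm{id}$ to
the unit $\mathrm{id}\to\theta$. So it conjugates $\tau$ to its adjoint
$\tau^{-1}$. It also conjugates $\Omega_\CR$ to its inverse. Hence
$\sigma(X)=Y$ implies $\sigma(Y^*)=X^*$, which gives $\sigma(5)=U$ and
$\sigma(6)=4$. Tensoring with $3$ commutes with $\sigma$, so $\sigma(7)=2$.
\end{proof}

\subsection{Twisted cases}
For the last three rows we take for $M$ the composite of $M_G$ and the twist.
The initial system is then the image of the Green correspondents under $\tau$.

\subsubsection{The groups $\PSp_4(q)$ and $HS$}
Tilt three times at $\CR$ and use Lemma \ref{le:sigma}. For $\PSp_4(q)$, the new
system contains the $\Sigma$-stable set $\{1,2,3,5\}$, and Lemma
\ref{le:small}(a) completes the chain. For $HS$, it contains $\{1,3,5,7\}$, and
Lemmas \ref{le:trees} and \ref{le:small}(c) complete the chain.

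\subsubsection{The group $M_{11}$}
Write $\Omega_1$ for $\Omega_{\{1\}}$, and keep $\CR=\{1,3\}$. By Lemma
\ref{le:arrows}(a) and a dimension count, $\Omega X_{10}=\CP(3)/\soc$, so
$\Omega_1^2X_{10}=3$. As $\tau$ commutes with $\Omega_1$ and fixes $3$, two
tilts at $\{1\}$ give a system containing $\CR$. Tilt once at $\CR$. Each
remaining correspondent $X$ has now become $\sigma\Omega_\CR^{-2}\Omega_1^2X$.

For $X=4$ or $5/7/3$, neither $X$ nor $\Omega_1X$ has $3$ in its head. The two
projective covers involved therefore stay projective in the corner at $\CR$, and
$\Omega_\CR^{-2}\Omega_1^2X$ is $4$ or $5/7$ respectively. For $X=3/6/5$ we have
$\Omega_1X=7/3$, and in the same way $\Omega_1^2X=\Omega_\CR(7)$. By Lemma
\ref{le:sigma}, the system contains
\[7,\qquad\Omega_\CR^{-1}(2),\qquad Y=\sigma(5/7).\]
Applying $\sigma$ to the triangle $7\to5/7\to5\to$ shows that, in the corner,
$Y$ is a non-split extension of $U$ by $2$. So it has head $5$ and composition
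factors $2,5,5,6,7$.

Tilt at $\{1,3,7\}$. In this corner $\Omega_\CR^{-1}(2)$ is still
$e\CP(2)/\soc$, so it becomes $2$. The factors of $e\CP(5)$ are $2,4,5,5,5,6,6$,
so $Y$ becomes a submodule $W$ of $e\CP(5)$ with factors $4,5,6$. It contains
the image $4/6/5$ of $e\CP(4)\to e\CP(5)$, hence equals it. In the corner at
$\{1,2,3,7\}$ we thus have $W=e\CP(4)/\soc$, and one more tilt turns it into
$4$. Only $5$ and $6$ are left, and Lemmas \ref{le:trees} and \ref{le:small}(c)
complete the chain.

\begin{rem}
For $Q\ne1$, the complex of Proposition \ref{pr:lift} satisfies
$\Br_{\Delta Q}(C)=\Br_{\Delta Q}(M)$. In case (c) of the theorem, this is a
Morita equivalence, possibly composed with the equivalence for $\GS_3$ above,
which has perversity $0$ at $k$ and $1$ at $\mathrm{sgn}$. Pulling back
filtrations as before, we see that the local equivalences are increasing
perverse too.
\end{rem}

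\section{Prime $2$}\label{se:two}

The non-abelian simple groups with abelian Sylow $2$-subgroups are $\PSL_2(q)$
with $q\equiv\pm3\pmod8$, $\SL_2(2^n)$ with $n\ge3$, the Ree groups
${}^2G_2(q)$, and $J_1$.

\subsection{Defect $2\times2$}
Here $B=k\GA_4$, and its corner at $\{k\}$ has Cartan matrix
$\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. Lemma
\ref{le:small}(a) gives an increasing chain.

\subsection{The groups $\SL_2(2^n)$}
Let $G=\SL_2(q)$ with $q=2^n$. Distinct Sylow subgroups meet trivially, and the
stable equivalence is restriction to the Borel subgroup $N$. For
$\lambda\in\Z/(q-1)$, let $T_\lambda$ be the $kN$-module of dimension $1$ and
weight $\lambda$. Let $L_\lambda$ be the simple $A$-module of highest weight
$\lambda$, taken in $[0,q-2]$. Over $N$, it has socle $T_\lambda$ and head
$T_{-\lambda}$, and its other weights lie strictly between $-\lambda$ and
$\lambda$. Thus
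\begin{equation}\label{eq:hom}
\dim\sHom(T_\lambda,L_\mu)=\delta_{\lambda,\mu},\qquad
\dim\sHom(L_\mu,T_\lambda)=\delta_{-\lambda,\mu}.
\end{equation}
The group $\Sigma$ multiplies indices by powers of $2$.

Let $|\lambda|$ be the least integer $m\ge0$ such that $\lambda=\pm2^im$ for
some $i$. Call $\lambda$ \emph{small} if $\lambda=2^i|\lambda|$ for some $i$. At
least one of $\pm\lambda$ is small. If $\lambda$ is small, then $L_\lambda$ is a
Frobenius twist of $L_{|\lambda|}$, so
\begin{equation}\label{eq:wt}
|\nu|<|\lambda|\quad\text{for every factor $T_\nu$ of $L_\lambda$ other than its
head and socle.}
\end{equation}
We also have
\begin{equation}\label{eq:mult}
[\Ind_N^GT_\lambda:L_\mu]\le[\Res_NL_{-\mu}:T_{-\lambda}]
\qquad(\lambda,\mu\ne0).
\end{equation}
Indeed, $\Ind\Res L_{-\mu}=L_{-\mu}\oplus\Pi$ with $\Pi$ projective. The head of
$\Res L_{-\mu}$ is the socle of $\Res L_\mu$, and $\mu\ne-\mu$, so $\Pi$ maps
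onto $L_\mu$. Since $\Res\Ind T_\lambda=T_\lambda\oplus\CP(T_{-\lambda})$,
reciprocity shows that $\dim\Hom(\Pi,\Ind T_\lambda)$ is the right-hand side of
\eqref{eq:mult}.

Taking $m$ large in the next proposition gives a chain.

\begin{prop}\label{pr:sl2}
For $m\ge1$, the set
$\CX_m=\{T_\lambda:|\lambda|<m\}\cup\{L_\lambda:|\lambda|\ge m\}$ is the system
of a $\Sigma$-stable collection containing $k$.
\end{prop}

\begin{proof}
This is clear for $m=1$. Assume it for $m$. We may suppose that $|m|=m$, since
otherwise $\CX_{m+1}=\CX_m$. Put $I=\{2^im\}_i$ and
$\CR=\CX_m\setminus\{L_\lambda:\lambda\in\pm I\}$. View objects of the stable
category as modules over an algebra $A'$ whose simple modules are $\CX_m$. By
\eqref{eq:hom}, for $\lambda\in\pm I$ the $A'$-module $T_\lambda$ has head
$L_\lambda$ and socle $L_{-\lambda}$. Call the simple modules $L_\mu$ with
$\mu\in-I$ \emph{marked}.

Let $\lambda\in I$. We claim that the only marked composition factors of
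$T_\lambda$ are its socle and, if $I=-I$, its head. Stably, $T_\lambda$ is an
iterated extension of the composition factors $L_\mu$ of $\Ind T_\lambda$. If
$-\mu$ is small and non-zero, then \eqref{eq:wt} and \eqref{eq:mult} show that
either $|\mu|>m$, or $\mu=\pm\lambda$ with multiplicity one. This accounts for
the marked $L_\mu$. It also shows that $\mu$ is small whenever $|\mu|<m$, and
then $L_\mu$ is an iterated extension of members of $\CR$, by \eqref{eq:wt}. The
remaining $L_\mu$ are unmarked simple $A'$-modules. Up to a projective summand,
these extensions give a composition series of $T_\lambda$ over $A'$, and the
claim follows.

By \eqref{eq:wt}, the radical of the $kN$-module $L_\lambda$ is represented by
an extension of $A'$-modules
\[0\to T_\lambda\to D_\lambda\to W\to0,\]
where $W$ has no projective summand and has all its factors in $\CR$. An
indecomposable projective summand of $D_\lambda$ would meet $T_\lambda$, hence
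contain $L_{-\lambda}$ twice; so there is none. In the triangle
$D_\lambda\to L_\lambda\to T_{-\lambda}\to$, the first map is non-zero, because
the $kN$-module $L_\lambda$ is not a summand of $T_{-\lambda}$. So
$X_\lambda=\Omega T_{-\lambda}$ is the kernel of a surjection
$D_\lambda\to L_\lambda$. Consequently its socle $L_{-\lambda}$ is its only
marked factor, and
\begin{equation}\label{eq:less}
[X_\lambda:L_\lambda]=[T_\lambda:L_\lambda]-1.
\end{equation}

If $I=-I$, this says that $\Omega_\CR T_{-\lambda}=L_{-\lambda}$, and the
inverse tilt at $\CR$ has system $\CX_{m+1}$.

Otherwise $I\cap-I=\emptyset$, and we check that
$\CR\cup\{T_\lambda,X_\lambda[1]:\lambda\in I\}$ is a collection. Both
$T_\lambda$ and $X_\lambda$ have simple socle $L_{-\lambda}$ and no other marked
factor. So a non-zero map between two of these modules is injective and
preserves the index $\lambda$. Their endomorphism rings are therefore $k$, and
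$\Hom(T_\mu,X_\lambda)=0$ by \eqref{eq:less}. The conditions in \eqref{eq:two}
on maps involving $\CR$ follow from the heads and socles. For $Y\in\CR$, or
$Y=T_\mu$ with $\mu\in I$, we have
$\Ext^1(Y,X_\lambda)=\sHom(Y,T_{-\lambda})=0$. Finally, the objects generate
each $D_\lambda$, hence each $L_\lambda$ with $\lambda\in I$, hence the socle of
each $T_\lambda$.

This collection has system $\CX_{m+1}$. It is $\Sigma$-stable because $\Sigma$
preserves $I$ and the heart $A'\mMod$, in which $T_\lambda$ and $X_\lambda$ are
determined by their stable classes.
\end{proof}

\subsection{Defect $2\times2\times2$}

\subsubsection{The group $\SL_2(8)$}
The three simple modules of dimension $4$ have uniserial projective covers
$\Pi$, with factors of dimensions $4,2,1,2,1,2,4$ \cite{Al}. Let $\Pi_j$ be the
submodule of length $j$. With $\Pi$ running over the three covers, put
\[\CC_1=\{k,\ \Pi_1[1],\ \Pi_2\},\qquad\CC_2=\{k,\ \Pi_3[1],\ \Pi_4\}.\]
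Proposition \ref{pr:sl2} takes a single step, with $I=\{1,2,4\}$. It produces
$\CC_2$, because $\Ind T_\lambda$ has dimension $9$ and a simple socle of
dimension $4$. The set $\CC_1$ is a collection by \eqref{eq:two}: the $\Ext$
groups vanish since $k$ does not embed in $\Pi/\Pi_1$, and a non-zero map
$\Pi'_2\to\Pi/\Pi_1$ forces $\Pi'=\Pi$ and lifts to $\Pi$.

The pair $(\CC_0,\CC_1)$ is perverse for the filtration generated by
$\{k\}\subset\{k,\Pi_1\}$. The pair $(\CC_1,\CC_2)$ is perverse for the one
generated by $\{k\}\subset\{k,\Pi_2\}$. Indeed, $\Pi_3\simeq\Pi_2$ modulo $k$.
Modulo $k$ and the $\Pi_2$, the module $\Pi_4$ is isomorphic to its head, which
is $\Pi'_2/\Pi'_1\simeq\Pi'_1[1]$ for some $\Pi'$. So the chain is perverse.

\subsubsection{The Ree groups}
The Ree groups, $J_1$ and $H=\SL_2(8)\rtimes Z_3$ have the same Sylow normalizer
$N=Z_2^3\rtimes(Z_7\rtimes Z_3)$. Its simple modules are the linear characters
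$1,\omega,\omega^2$, the module $V=\rad kP/\rad^2kP$, and $V^*$. There are no
extensions between the linear characters, and $\dim\Ext^1(V^*,V)=1$. The simple
$kB_0(H)$-modules restrict to a system
\[\CX_H=\{1,\ \omega,\ \omega^2,\ S_6=V^*/V,\ S_{12}=V/(V\oplus V^*)/V^*\}.\]

The preceding argument applies to $H$, with $k$ replaced by
$1,\omega,\omega^2$ and the modules $\Pi_j$ by
$\Ind^H\Pi_j=\soc^j\CP(S_{12})$. It gives two perverse steps from $\CX_H$ to the
simple $kN$-modules. These steps are defined by the socle series of
$\CP(S_{12})$, so they preserve $\Sigma$-stability. By Theorem \ref{th:Li}, they
can be applied to any collection with system $\CX_H$. It is therefore enough to
reach $\CX_H$.

\begin{lemma}\label{le:12}
A $kN$-module $X$ with radical and socle layers $V/(V\oplus V^*)/V^*$ is
isomorphic to $S_{12}$.
\end{lemma}

\begin{proof}
Grade by the characters of $Z_7$. Then $kP=k[x_1,x_2,x_4]/(x_i^2)$ with $x_i$ of
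weight $i$, and $\rad^2X=\soc X$ has weights $3,5,6$. The weight space $X_1$ has
dimension $2$. Its image $x_2X_1$ is killed by $x_2$ and, for reasons of weight,
by $x_1$ and $x_4$. So it lies in the socle, and $x_2v=0$ for some non-zero
$v\in X_1$. If $v$ were in $\rad X$, the weights would force $v\in x_4X$ and
$x_1v=0$, so $v\in\soc X$, which is impossible. So $v$ generates $X$. By
dimension, $X$ is induced from the $k(P\rtimes Z_7)$-module $kP/(x_2)$ generated
in weight $1$, and the same holds for $S_{12}$.
\end{proof}

For a Ree group, the Green correspondents are $1,\omega,\omega^2$ and two
modules with the layers of $S_6$ and $S_{12}$ \cite{LM2}. So its system is
already $\CX_H$.

\subsubsection{The group $J_1$}
The simple $A$-modules have dimensions $1,20,56,56,76$, and the last has Cartan
invariant $4$. The Green correspondent of the second has the layers in Lemma
\ref{le:12}. Those of the next two are
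$Y_\beta=(\beta\oplus V^*)/(\beta^{-1}\oplus V)$, for $\beta=\omega,\omega^2$
(see \cite{LM1}, and compare \cite[\S6.2]{CR}).

Let $Q\le P$ have order $2$. Then $C_G(Q)=Q\times\GA_5$ and
$C_N(Q)=Q\times\GA_4$, while larger subgroups of $P$ have centralizer $P$. So
the other summands in the restriction of a simple module to $N$ have vertices of
order at most $2$. They are projective, of dimension divisible by $8$, or of the
form $W_\alpha=\Ind_{Q\times Z_3}^N\alpha$, of dimension $28$. Since $20-12=8$
and $56-8=48$, only projectives occur for the modules of dimension $20$ and
$56$.

\smallskip
\paragraph{The stable equivalence}
Let $D_\omega$ and $D_{\omega^2}$ be the simple $k\GA_5$-modules of dimension
$2$, indexed by their heads over $\GA_4$. There is a Rickard complex
$\Theta\to\F B_0(\GA_5)$ for $(\GA_4,\GA_5)$, with
$k\Theta=\bigoplus_\alpha\CP(\alpha)\otimes\CP(D_\alpha)^*$, such that
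$\Theta\otimes_{\GA_5}D_\alpha\to D_\alpha$ is a projective cover over $\GA_4$
\cite[\S3]{Ri2}. As in \cite[\S6.4]{Ro}, adjunction gives a complex
\[M=\bigl(\Ind^{N\times G^{\mathrm{opp}}}(\F Q\otimes\Theta)\,b_0(G)
\longrightarrow\F B_0(G)\bigr).\]
Its Brauer quotient at $\Delta Q$ is that Rickard complex tensored with $\F Q$,
and at larger subgroups it is $\F P$. So $M$ induces a stable equivalence. It
fixes $\F$, and it is equivariant because $\Gamma$ acts on $J_1$ through $N$.

For an $A$-module $L$, let $h(L)=\hat H^0(Q,L)$, a $k\GA_5$-module. We have
\[M\otimes_GL=\bigl(\Ind_{C_N(Q)}^N(\Theta\otimes_{\GA_5}L)\to\Res_NL\bigr).\]
The exact functor $\Theta\otimes_{\GA_5}-$ commutes with $h$. So, up to
projectives, the left term has one summand $W_\alpha$ for each composition
factor $D_\alpha$ of $h(L)$.

\smallskip
\paragraph{The system}
The modules $S_6$ and $S_{12}$ are free over $Q$. In particular, $M$ sends the
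module of dimension $20$ to $S_{12}$.

Let $L$ have Green correspondent $Y_\beta$. Since $Y_\beta$ is indecomposable
and $\Ext^1(\beta,\beta^{-1})=0$, its subquotient with factors $V^*$ and $V$
does not split, and so is $S_6$. For the same reasons, $Y_\beta$ is the
restriction of a uniserial $kH$-module $\beta/S_6/\beta^{-1}$. Thus $h(L)$
restricts to $\omega\oplus\omega^2$ on $Z_3$, so it is some $D_\alpha$. The
image $X_\beta$ of $L$ is therefore the cone of a map
$\phi:W_\alpha\to Y_\beta$ that is surjective on $\hat H^0(Q,-)$.

We now work with $kH$-modules. The group $N$ is transitive on the $28$ Sylow
$3$-subgroups of $H$, so $W_\alpha$ is the tensor product of $\alpha$ with this
permutation module. The permutation character is $1+\Ind^H\chi$, where $\chi$ is
a character of degree $9=1+2+2+4$ of $\SL_2(8)$. So the composition factors of
$W_\alpha$ are $\alpha,1,\omega,\omega^2,S_6,S_6,S_{12}$.

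Put $\CR=\{1,S_6,S_{12}\}$. By reciprocity with $Q\times Z_3$, all shifts of
$W_\alpha$ lie in $\CZ(\CR)$, and $W_\alpha$ has head $\alpha$. Hence
$X_\beta\in\CZ(\CR)$, and $\phi$ is either onto or has image in the socle. The
second case contradicts surjectivity on $\hat H^0$. So $\alpha=\beta$, and
$\Omega X_\beta=\ker\phi$ has exactly one composition factor outside $\CR$,
namely $\beta$. That is, $\Omega_\CR X_\beta=\beta$.

Consequently $\CY=\CR\cup\{X_\omega,X_{\omega^2}\}$ is the inverse tilt of
$\CX_H$ at $\CR$. It shares the four members $1,S_{12},X_\omega,X_{\omega^2}$
with the system of $G$. The corner of $A$ at these four is the endomorphism ring
of the projective cover of the module of dimension $76$, so it is local of
dimension $4$. Lemma \ref{le:small}(b) takes us to $\CY$, and a tilt at $\CR$
takes us to $\CX_H$. Both sets at which we tilt are $\Sigma$-stable. This
completes the proof of Proposition \ref{pr:chains}, and so of Theorem
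\ref{th:main}.

\begin{thebibliography}{KK2}
\bibitem[Al]{Al} J.~L. Alperin, Projective modules for $\SL(2,2^n)$, J. Pure
Appl. Algebra 15 (1979).
\bibitem[ChR]{ChR} J.~Chuang and R.~Rouquier, Perverse equivalences, preprint.
\bibitem[CP]{CP} R.~Coelho Sim\~oes and D.~Pauksztello, Simple-minded systems
and reduction for negative Calabi--Yau triangulated categories, Trans. Amer.
Math. Soc. 373 (2020).
\bibitem[CR]{CR} D.~A. Craven and R.~Rouquier, Perverse equivalences and
Brou\'e's conjecture, Adv. Math. 248 (2013); arXiv:1010.1378.
\bibitem[Du]{Du} A.~Dugas, Torsion pairs and simple-minded systems in
triangulated categories, Appl. Categ. Structures 23 (2015).
\bibitem[Er]{Er} K.~Erdmann, Principal blocks of groups with dihedral Sylow
$2$-subgroups, Comm. Algebra 5 (1977).
\bibitem[FH]{FH} P.~Fong and M.~E. Harris, On perfect isometries and isotypies
in finite groups, Invent. Math. 114 (1993).
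\bibitem[GR]{GR} P.~Gabriel and C.~Riedtmann, Group representations without
groups, Comment. Math. Helv. 54 (1979).
\bibitem[GO]{GO} H.~Gollan and T.~Okuyama, Derived equivalences for the smallest
Janko group, preprint, 1997.
\bibitem[Gr]{Gr} J.~A. Green, Walking around the Brauer tree, J. Austral. Math.
Soc. 17 (1974).
\bibitem[HX]{HX} W.~Hu and C.~Xi, Derived equivalences and stable equivalences
of Morita type, II, arXiv:1412.7301.
\bibitem[HLZ]{HLZ} X.~Huang, P.~Li and J.~Zhang, The strengthened Brou\'e
abelian defect group conjecture for $\SL(2,p^n)$ and $\mathrm{GL}(2,p^n)$,
arXiv:2111.11145.
\bibitem[JLPW]{ABC} C.~Jansen, K.~Lux, R.~Parker and R.~Wilson, An Atlas of
Brauer Characters, Oxford, 1995.
\bibitem[KK1]{KK1} S.~Koshitani and N.~Kunugi, The principal $3$-blocks of the
$3$-dimensional projective special unitary groups in non-defining
characteristic, J. Reine Angew. Math. 539 (2001).
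\bibitem[KK2]{KK2} S.~Koshitani and N.~Kunugi, Brou\'e's conjecture holds for
principal $3$-blocks with elementary abelian defect group of order $9$, J.
Algebra 248 (2002).
\bibitem[KL]{KL} S.~Koshitani and M.~Linckelmann, The indecomposability of a
certain bimodule given by the Brauer construction, J. Algebra 285 (2005).
\bibitem[KM]{KM} S.~Koshitani and H.~Miyachi, The principal $3$-blocks of four-
and five-dimensional projective special linear groups in non-defining
characteristic, J. Algebra 226 (2000).
\bibitem[Ku]{Ku} N.~Kunugi, Morita equivalent $3$-blocks of the $3$-dimensional
projective special linear groups, Proc. London Math. Soc. 80 (2000).
\bibitem[LM1]{LM1} P.~Landrock and G.~O. Michler, Block structure of the
smallest Janko group, Math. Ann. 232 (1978).
\bibitem[LM2]{LM2} P.~Landrock and G.~O. Michler, Principal $2$-blocks of the
simple groups of Ree type, Trans. Amer. Math. Soc. 260 (1980).
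\bibitem[Li]{Li} M.~Linckelmann, Stable equivalences of Morita type for
self-injective algebras and $p$-groups, Math. Z. 223 (1996).
\bibitem[Ma]{Ma} A.~Marcus, On equivalences between blocks of group algebras:
reduction to the simple components, J. Algebra 184 (1996).
\bibitem[Ok1]{Ok1} T.~Okuyama, Some examples of derived equivalent blocks of
finite groups, preprint, 1997.
\bibitem[Ok2]{Ok2} T.~Okuyama, Derived equivalences in $\SL(2,q)$, preprint,
2000.
\bibitem[Pu]{Pu} L.~Puig, Alg\`ebres de source de certains blocs des groupes de
Chevalley, Ast\'erisque 181--182 (1990).
\bibitem[Ri1]{Ri1} J.~Rickard, Lifting theorems for tilting complexes, J.
Algebra 142 (1991).
\bibitem[Ri2]{Ri2} J.~Rickard, Splendid equivalences: derived categories and
permutation modules, Proc. London Math. Soc. 72 (1996).
\bibitem[Ri3]{Ri3} J.~Rickard, Equivalences of derived categories for symmetric
algebras, J. Algebra 257 (2002).
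\bibitem[Ro]{Ro} R.~Rouquier, Block theory via stable and Rickard equivalences,
in Modular Representation Theory of Finite Groups, de Gruyter, 2001.
\bibitem[RZ]{RZ} R.~Rouquier and A.~Zimmermann, Picard groups for derived module
categories, Proc. London Math. Soc. 87 (2003).
\bibitem[Wa]{Wa} K.~Waki, The Loewy structure of the projective indecomposable
modules for the Mathieu groups in characteristic $3$; The projective
indecomposable modules for the Higman--Sims group in characteristic $3$; both in
Comm. Algebra 21 (1993).
\bibitem[Wo]{Wo} W.~Wong, Perverse equivalence in $\SL(2,q)$, arXiv:2003.00595.
\bibitem[Zh]{Zh} Y.~Zhou, $K$-stable splendid Rickard complexes,
arXiv:1403.0661.
\end{thebibliography}
\end{document}
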